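\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Covariance spectra of Ornstein-Uhlenbeck processes with heterogeneous temperatures beyond detailed balance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary covariance of multivariate Ornstein-Uhlenbeck processes whose variables have different temperatures and interact through a symmetric Gaussian matrix with arbitrary temperature-dependent gains. The model contains the reversible ensemble of Ferreira, Metz and Barucca, but generically breaks detailed balance. Using free probability, we derive a closed equation for its limiting spectrum. We prove that the slow modes obey equipartition at a single, explicit effective temperature. At marginal stability, we find a necessary and sufficient condition for the fraction of eigenvalues above $\lambda$ to decay as $\lambda^{-3/2}$, and we compute the amplitude. The condition can fail even for reversible dynamics with bounded temperatures, so the exponent does depend on the temperature distribution. For symmetric couplings, we show that the critical density has a $\lambda^{-4}$ correction proportional to the variance of the temperatures. This power is absent from reversible ensembles with a regular spectral edge.
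\end{abstract}

\maketitle

\section{Introduction}

Covariance matrices are often the main source of information about the interactions in a large system, and their eigenvalues are routinely compared with random-matrix benchmarks in finance \cite{Laloux} and neuroscience \cite{HS}. Much of the interest concerns systems close to an instability, where the spectrum acquires a power-law tail. To use its exponent as a diagnostic, one must know which features of the system can change it.

The simplest dynamical setting for this question is the multivariate Ornstein-Uhlenbeck (MVOU) process. With symmetric couplings and equal noise on all variables, its covariance is proportional to the inverse of the coupling matrix \cite{PR}. Nonsymmetric couplings are harder. Hu and Sompolinsky \cite{HS} found the spectrum of the long-window covariance. Zavatone-Veth \cite{ZV} derived a closed equation for the equal-time spectrum in discrete time, and an infinite hierarchy in continuous time. Feng \cite{Feng} recently proved the near-critical law in continuous time for independent couplings. These results concern isotropic noise.

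Unequal temperatures were considered by Barucca \cite{Barucca}, who coupled the variables through a symmetric Gaussian matrix. That process is irreversible, and its spectrum was studied numerically. Ferreira, Metz and Barucca \cite{FMB} obtained a solvable ensemble by matching the couplings to the temperatures so that detailed balance holds. The inverse covariance is then a deformed Wigner matrix, whose spectrum they computed with replicas. At marginal stability they found $\rho_S(\lambda)\propto\lambda^{-5/2}$, analytically for equal temperatures and numerically for bimodal and uniform ones. They concluded that the exponent does not depend on the temperature distribution.

Here we remove the detailed-balance constraint, working with an ensemble that includes the couplings of both Refs.~\cite{Barucca} and \cite{FMB}. We derive a closed equation for the limiting spectrum and show that each large eigenvalue is asymptotic to one effective temperature divided by a relaxation rate. This gives the exact range of validity of the $5/2$ law in its integrated form, together with its amplitude. Outside that range the exponent varies continuously with the temperature distribution, and we give counterexamples within the ensemble of Ref.~\cite{FMB}. For symmetric couplings, we also compute the first term of the critical density that detects irreversibility.

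Our proofs draw on several known ideas. The self-consistent equations use linearization \cite{HT} and operator-valued free probability \cite{MS,HRS,NSS}, and the one for symmetric couplings is close in spirit to the local free cumulants of Ref.~\cite{BH}. The loss of a square-root edge through condensation was analyzed by Lee and Schnelli \cite{LS} for deformed Wigner matrices, and by Kwak, Lee and Park \cite{KLP} for sample covariance matrices. The same mechanism operates here. Equipartition follows from an edge version of eigenstate thermalization \cite{CES}, which we obtain by combining a variational bound of Lehner's type \cite{Lehner} with Griffiths' convexity argument \cite{Griffiths}.

Section~\ref{sec:ou} recalls the dynamics, and Sec.~\ref{sec:ens} defines the ensemble and locates its stability transition. Section~\ref{sec:dens} gives the equations for the spectrum. Section~\ref{sec:res} describes the critical behavior, and Sec.~\ref{sec:disc} discusses what remains open. Four appendices contain the proofs.

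\section{Ornstein-Uhlenbeck processes out of equilibrium}
\label{sec:ou}

Let $\bm X(t)\in\mathbb R^N$ obey
\begin{equation}
d\bm X=-\bm A\bm X\,dt+\sqrt{2\bm D}\,d\bm W,
\end{equation}
where $\bm W$ is a standard Brownian motion and $\bm D=\mathrm{diag}(T_1,\dots,T_N)$ holds the temperatures. The process is stable if all eigenvalues of $\bm A$ have positive real part. Its stationary covariance is then
\begin{equation}
\bm S=2\int_0^\infty e^{-\bm At}\bm D\,e^{-\bm A^Tt}\,dt,
\label{S}
\end{equation}
the solution of $\bm{AS}+\bm{SA}^T=2\bm D$. Detailed balance means $\bm{AD}=\bm{DA}^T$ and gives $\bm S=\bm A^{-1}\bm D$ \cite{GL}. Without it, the stationary state carries probability currents, and we have to work with Eq.~(\ref{S}) directly.

\section{The irreversible random-matrix ensemble}
\label{sec:ens}

We take
\begin{equation}
\bm A=\mu+f(\bm D)\,\bm K\,h(\bm D).
\label{A}
\end{equation}
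The matrix $\bm K$ is symmetric, with zero diagonal and independent centered Gaussian entries of variance $1/N$ above it. The temperatures are independent of each other and of $\bm K$. Their common law $p$ has compact support $\mathcal T\subset(0,\infty)$, mean $\bar T$ and variance $\sigma^2$, and $\av{\cdots}$ denotes the average over $p$. The gains $f$ and $h$ are arbitrary positive continuous functions on $\mathcal T$.

It is useful to define an interaction weight $w$, a mobility $m$, and the ratio $\theta$ of noise to mobility:
\begin{equation}
w=fh,\qquad m=f/h,\qquad \theta=T/m.
\end{equation}
The same letters denote the corresponding diagonal matrices. Detailed balance holds exactly when $\theta$ is constant. The ensemble of Ref.~\cite{FMB} is the case $f=Tg(T)$, $h=g(T)$, for which $\theta=1$. The symmetric couplings of Ref.~\cite{Barucca} are the case $f=h=1$, for which $\theta=T$.

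Put $\bm Z=-w^{1/2}\bm Kw^{1/2}$ and $\bm H=\mu-\bm Z$. Then $\bm A=m^{1/2}\bm Hm^{-1/2}$ and
\begin{equation}
\bm S=m^{1/2}\left[2\int_0^\infty e^{-\bm Ht}\,\theta\,e^{-\bm Ht}dt\right]m^{1/2}.
\label{SH}
\end{equation}
The relaxation rates $a_1\le\dots\le a_N$, which are the eigenvalues of $\bm A$, are therefore real. Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $\bm S$. Bounding $\theta$ and $m$ by their maxima in Eq.~(\ref{SH}) gives
\begin{equation}
\lambda_k\le \theta_{\max}m_{\max}/a_k .
\label{crude}
\end{equation}

Stability is governed by the strictly convex function
\begin{equation}
\Psi(u)=\av{\frac{wu^2}{u-w}}=\av{w}u+\av{w^2}+\av{\frac{w^3}{u-w}}
\label{Psi}
\end{equation}
on $u\ge w_+=\max_{\mathcal T}w$, where $\Psi(w_+)$ may be infinite. Let $u_*$ be its minimizer, and set
\begin{equation}
\mu_c=\sqrt{\Psi(u_*)},\qquad \Delta=\Psi'(u_*)\ge0 .
\label{muc}
\end{equation}
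Appendices~\ref{app:rates} and \ref{app:slow} show that $a_1\to\mu-\mu_c$ almost surely, so the transition lies at $\mu_c$. We call the edge \emph{regular} if $u_*>w_+$, which forces $\Delta=0$. We call it \emph{condensed} if $\Delta>0$, which forces $u_*=w_+$.

\section{Spectral density of the covariance matrix}
\label{sec:dens}

For $\mu>\mu_c$, the empirical spectral distribution of $\bm S$ converges almost surely to a deterministic law $\rho_S$ with compact support. This law is recovered from
\begin{equation}
G_S(z)=\int\frac{\rho_S(d\lambda)}{z-\lambda}
\end{equation}
as the weak limit of $\pi^{-1}\im G_S(\lambda-i\epsilon)$ when $\epsilon\downarrow0$.

Out of equilibrium, the order parameter is an operator acting on functions of time. Let $\chi(t)=e^{-\mu t}$, and let $(\mathsf R\phi)(t)=\int_0^t\chi(t-t')\phi(t')dt'$ on $L^2(0,\infty)$. On two copies of this space, define $\mathsf F_T=\mathrm{diag}(h(T),f(T))$ and
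\begin{equation}
\mathsf N=\begin{pmatrix}0&\mathsf R\\ \mathsf R^*&0\end{pmatrix},\qquad
\mathsf B_T=\begin{pmatrix}\chi\chi^*/z&1\\1&2T\end{pmatrix}.
\end{equation}
For $\im z<0$ and $\eta>0$, the equations
\begin{align}
\mathsf G_T&=\left(\mathsf B_T+i\eta-\mathsf F_T\mathsf{NQN}\mathsf F_T\right)^{-1},\nonumber\\
\mathsf Q&=\av{\mathsf F_T\mathsf G_T\mathsf F_T}
\label{dyson}
\end{align}
have exactly one bounded solution with $\im\mathsf Q\le0$, and
\begin{equation}
G_S(z)=\frac1z-\frac1{z^2}\lim_{\eta\downarrow0}\chi^*\av{\mathsf G_T}_{11}\chi .
\label{GS}
\end{equation}
Equations~(\ref{dyson}) and (\ref{GS}) determine the spectrum for all $f$, $h$ and $p$. They take the place of the scalar replica equations of Ref.~\cite{FMB}, which describe the case $\theta=1$.

For symmetric couplings, $f=h=1$, we have $\mu_c=2$, and the unknown reduces to a function of one variable. Let $\nu$ be the semicircle law of radius $2$ centered at $\mu$. Let $\mathcal R(y)=\sum_{n\ge1}\kappa_ny^{n-1}=\bar T+\sigma^2y+\cdots$ be the $R$-transform of $p$, with free cumulants $\kappa_n$. Put $e_x(t)=\sqrt2e^{-xt}$, so that the bilinear pairing of two such functions is $e_x^Te_y=2/(x+y)$. For $\mu>2$ and large $|z|$,
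\begin{align}
G(x)&=\frac1{z-e_x^T\mathcal R(\Gamma)e_x},\nonumber\\
\Gamma&=\int\nu(dx)\,G(x)\,e_xe_x^T,
\label{hankel}
\end{align}
and $G_S(z)=\int\nu(dx)G(x)$. The relevant solution is the unique one for which the Hankel operator $\Gamma$ has small norm. The statements of this section are proved in Appendix~\ref{app:sc}, except for this last uniqueness, which is shown in Appendix~\ref{app:exp}.

\section{Results}
\label{sec:res}

By Eq.~(\ref{S}), $\bm S$ increases as $\mu$ decreases. Hence $\rho_S$ has a weak limit as $\mu\downarrow\mu_c$, which we call the spectrum at marginal stability. No mass escapes to infinity, by Eq.~(\ref{crude}) and Appendix~\ref{app:rates}. We write $\mathcal N(\lambda)$ for its mass above $\lambda$, and $F(a)$ for the limiting fraction of rates below $a$ at $\mu=\mu_c$. A density $\rho_S\propto\lambda^{-5/2}$ corresponds to $\mathcal N\propto\lambda^{-3/2}$.

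\subsection{Effective temperature of the slow modes}

When the edge is condensed, we assume that $w$ attains its maximum at a single temperature $T_+$. For any continuous function $X(T)$, define
\begin{equation}
X_*=\frac{u_*^3}{2\mu_c^2}\av{\frac{wX}{(u_*-w)^2}}+\frac{u_*\Delta}{2\mu_c^2}\,X(T_+),
\label{star}
\end{equation}
where the last term is absent if $\Delta=0$. This is a normalized average, because $\Psi'=2\Psi/u-u^2\av{w/(u-w)^2}$. It describes how a slow mode is spread over the temperatures. At a condensed edge, a finite part of the mode sits on sites with $T$ close to $T_+$.

The effective temperature is
\begin{equation}
T_{\rm eff}=\theta_*\,m_* .
\label{Teff}
\end{equation}
Appendix~\ref{app:slow} proves the following equipartition law. \emph{For every $\delta>0$ there is $a_0>0$ such that, almost surely for all large $N$, and for every $\mu$ at which the sample is stable,}
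\begin{equation}
\left|\frac{a_k\lambda_k}{T_{\rm eff}}-1\right|\le\delta\qquad\text{whenever } a_k\le a_0 .
\label{equi}
\end{equation}
This holds for individual eigenvalues, including the largest, and arbitrarily close to the instability of the given sample. Together with Eq.~(\ref{crude}), it implies that for each $\delta>0$ and all large $\lambda$,
\begin{equation}
F\!\left(\frac{(1-\delta)T_{\rm eff}}{\lambda}\right)\le\mathcal N(\lambda)\le F\!\left(\frac{(1+\delta)T_{\rm eff}}{\lambda}\right).
\label{sandwich}
\end{equation}

\subsection{The tail at marginal stability}

The behavior of $F$ at small $a$ is derived in Appendix~\ref{app:rates}. It gives a criterion that needs no regularity of $p$. \emph{The tail $\mathcal N(\lambda)$ is of order $\lambda^{-3/2}$ if and only if}
\begin{equation}
\Delta=0\quad\text{and}\quad \Xi\equiv\av{\frac{w^3}{(u_*-w)^3}}<\infty .
\label{crit}
\end{equation}
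\emph{In that case}
\begin{equation}
\mathcal N(\lambda)\sim\frac{2}{3\pi u_*^3\sqrt\Xi}\left(\frac{2\mu_cT_{\rm eff}}{\lambda}\right)^{3/2},
\label{tail}
\end{equation}
\emph{and otherwise $\lambda^{3/2}\mathcal N(\lambda)\to0$.} The last statement uses only Eq.~(\ref{crude}), so it does not require $T_+$ to be unique.

Every regular edge satisfies Eq.~(\ref{crit}). Since
\begin{equation}
\Psi'(u)=u\av{\frac{w(u-2w)}{(u-w)^2}},
\label{dPsi}
\end{equation}
the edge is regular if $\av{(w_+-w)^{-2}}=\infty$, and also if $w$ varies by at most a factor of two.

To describe the other cases, suppose that near $w_+$ the law of $w$ has a density asymptotic to $C_b(w_+-w)^b$, with $C_b>0$. The edge is regular if $b\le1$ or if $\Psi'(w_+)<0$. If $b>1$ and $\Psi'(w_+)>0$, it is condensed, and
\begin{equation}
\mathcal N(\lambda)\sim\frac{C_b}{b+1}\left(\frac{2\mu_cT_{\rm eff}}{\Delta\,\lambda}\right)^{b+1}.
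\label{cond}
\end{equation}
On the boundary $\Psi'(w_+)=0$, Eq.~(\ref{tail}) holds for $b>2$, while asymptotically
\begin{equation}
\mathcal N(\lambda)\propto\begin{cases}\lambda^{-3/2}(\ln\lambda)^{-1/2},&b=2,\\ \lambda^{-1-1/b},&1<b<2.\end{cases}
\label{border}
\end{equation}

\subsection{Reversible couplings}

In the ensemble of Ref.~\cite{FMB}, $w=Tg^2$ and $m=T$, so $T_{\rm eff}$ is the average (\ref{star}) of $T$. At a regular edge, Appendix~\ref{app:exp} shows that the critical density has a convergent expansion at large $\lambda$,
\begin{equation}
\rho_S(\lambda)=\lambda^{-5/2}\sum_{n\ge0}c_n\lambda^{-n},
\label{half}
\end{equation}
with $c_0>0$ fixed by Eq.~(\ref{tail}). For $g=T^{-\alpha}$, the bimodal and uniform distributions have $\av{(w_+-w)^{-2}}=\infty$. This proves the tails observed in Ref.~\cite{FMB}.

Other distributions give other exponents. Take $g=1$, so that $w=T$, and
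\begin{equation}
p_b(T)=\frac{(b+1)(4-T)^b}{3^{b+1}},\qquad 1\le T\le4,
\end{equation}
with $b>1$. We have $\av{(4-T)^{-1}}=(b+1)/(3b)$ and $\av{(4-T)^{-2}}=(b+1)/[9(b-1)]$. Equation~(\ref{dPsi}) then gives
\begin{equation}
\Psi'(4)=\frac{8(b^2+b-18)}{9b(b-1)} .
\end{equation}
The exponent of $\mathcal N$ thus jumps from $3/2$ to $b+1$ once $b(b+1)>18$. For $b=4$, one finds $\Delta=4/27$, $\mu_c^2=32/3$ and $T_{\rm eff}=2$, so that
\begin{equation}
\mathcal N(\lambda)\sim(9\mu_c/\lambda)^5 .
\end{equation}

More generally, $\Psi'(4)$ is linear in $p$ and is positive for a point mass at $T=1$. Mixing that point mass with $p_b$ realizes Eq.~(\ref{cond}) for every $b>1$, and Eq.~(\ref{border}) for every $b\in(1,2]$. All exponents in $(3/2,2)\cup(2,\infty)$ therefore occur in the reversible ensemble.

\subsection{Symmetric couplings}

For $f=h=1$, the edge is regular and $T_{\rm eff}=\bar T$. Here Eq.~(\ref{hankel}) gives much more than the leading tail. Appendix~\ref{app:exp} proves that \emph{at marginal stability the spectrum has a continuous density for all large $\lambda$, and}
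\begin{equation}
\rho_S(\lambda)=\frac{\bar T^{3/2}}{\pi\lambda^{5/2}}-\frac{\bar T^{5/2}}{8\pi\lambda^{7/2}}+\frac{6\bar T\sigma^2}{\pi\lambda^4}+O(\lambda^{-9/2}).
\label{four}
\end{equation}
The first two terms are those of an equilibrium system at temperature $\bar T$. The third vanishes exactly when detailed balance holds. Equation~(\ref{half}) contains no integer power, so for $\sigma>0$ no reversible ensemble with a regular edge reproduces this spectrum, whatever its $g$ and $p$.

\subsection{Sparse interactions and unbounded temperatures}

For symmetric couplings, the leading tail extends beyond the ensemble of Sec.~\ref{sec:ens}. Let $\bm A=\mu+\bm K$, where $\bm K$ is either Gaussian or the adjacency matrix of a random $d$-regular graph with $d\ge3$. Let $p$ be any law on $(0,\infty)$ with finite variance, such as the log-normal law of Ref.~\cite{Barucca}.

By linearity, $\bm S=\sum_iT_i\bm S^{(i)}$, where $\bm S^{(i)}\ge0$ is the covariance produced by a unit temperature on site $i$ alone. Equation~(\ref{S}) gives $\sum_i\bm S^{(i)}=\bm A^{-1}$ and $\Tr\bm S^{(i)}=(\bm A^{-1})_{ii}$. Averaging over the temperatures,
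\begin{align}
\mathbb E\,\frac1N\Tr(\bm S-\bar T\bm A^{-1})^2&=\frac{\sigma^2}N\sum_i\Tr\big[(\bm S^{(i)})^2\big]\nonumber\\
&\le\frac{\sigma^2}N\sum_i\big[(\bm A^{-1})_{ii}\big]^2 .
\label{L2}
\end{align}
The spectral measure of $\bm K$ at a typical site tends to the semicircle law or to the Kesten-McKay law \cite{McKay}. The lowest eigenvalue tends in probability to $-\mu_c$, with $\mu_c=2$ or $2\sqrt{d-1}$ \cite{AGZ,Friedman}. Both laws have square-root edges, so the large-$N$ limit of the right side of Eq.~(\ref{L2}) stays bounded as $\mu\downarrow\mu_c$.

By Chebyshev's inequality, the mean fraction of eigenvalues of $\bm S-\bar T\bm A^{-1}$ exceeding $\delta\lambda$ in modulus is $O((\delta\lambda)^{-2})$. Weyl's inequalities then give Eq.~(\ref{sandwich}), with $T_{\rm eff}=\bar T$, up to an error of this order. Here $\mathcal N$ is the temperature-averaged fraction, and may be defined by either upper or lower limits. Since $F(a)\propto a^{3/2}$, the error is negligible, and
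\begin{equation}
\mathcal N(\lambda)\sim\frac{2C}{3\pi}\left(\frac{\bar T}{\lambda}\right)^{3/2},
\end{equation}
with $C=1$ for Gaussian couplings and $C=d(d-1)^{1/4}/(d-2)^2$ for regular graphs.

\section{Discussion}
\label{sec:disc}

We have determined the limiting covariance spectrum of MVOU processes with heterogeneous temperatures and couplings of the form (\ref{A}), without assuming detailed balance. The stability threshold and the exponent of the critical tail depend only on the distribution of the weights $w=fh$. Irreversibility enters the leading tail only through $T_{\rm eff}$. For symmetric couplings, it first changes the shape of the density at order $\lambda^{-4}$.

The universality proposed in Ref.~\cite{FMB} thus survives the loss of detailed balance, but only within the class (\ref{crit}). When the weights depend on temperature and the most strongly coupled sites are rare enough, the slow modes condense on those sites and the tail steepens. An exponent different from $5/2$ is therefore compatible with both marginal stability and reversibility.

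Some questions remain open. We have pointwise asymptotics of the density for symmetric couplings and for reversible regular edges. In the other cases our results concern the integrated tail. Sparse interactions, raised as a problem in Ref.~\cite{FMB}, were treated only on regular graphs, and nonlinear dynamics was not considered. It would also be natural to combine unequal temperatures with the independent couplings of Ref.~\cite{Feng}, for which $\bm A$ is no longer similar to a symmetric matrix.

\appendix

\section{Free limit and relaxation rates}
\label{app:rates}

We use two standard facts.

(F1) Almost surely, $\|\bm K\|\to2$, and $\bm K$ and $\bm D$ are asymptotically free \cite{AGZ}. Normalized traces of polynomials in $\bm K$ and continuous functions of $\bm D$ converge to the values of a faithful trace $\tau$. The limiting $C^*$-algebra is generated by a standard semicircular element $s$ and a free variable $T$ of law $p$. We write $A$, $Z$, $H$ and $S$ for the corresponding elements of this algebra.

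(F2) Let $\mathsf N$, $\mathsf F_T$ and $\mathsf b_T$ be bounded operators on a Hilbert space, continuous in $T$. Suppose that $\mathsf N$ and $\mathsf F_T$ are self-adjoint and that $\im\mathsf b_T\ge\eta>0$. The conditional expectation of $[\mathsf b+\mathsf F(\mathsf N\otimes s)\mathsf F]^{-1}$ onto operator-valued functions of $T$ is then $\mathsf G_T=(\mathsf b_T-\mathsf F_T\mathsf{NQN}\mathsf F_T)^{-1}$, with $\mathsf Q=\av{\mathsf F_T\mathsf G_T\mathsf F_T}$. This is the resolvent equation of an operator-valued semicircular element \cite{MS}. It has only one solution with $\im\mathsf Q\le0$ \cite{HRS}.

\subsection{Location of the edge}

The scalar case of (F2) gives
\begin{equation}
G_Z(\zeta)=\av{\frac1{\zeta-wq}},\qquad q=\av{\frac w{\zeta-wq}},
\end{equation}
where $G_Z=\tau[(\zeta-Z)^{-1}]$ and $q=\tau[w(\zeta-Z)^{-1}]$. In terms of $u=\zeta/q$, these equations become
\begin{equation}
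\Psi(u)=\zeta^2,\qquad G_Z(\zeta)=\frac1\zeta+\frac{\zeta}{u^2},
\label{uZ}
\end{equation}
with $u\sim\zeta^2/\av w$ at infinity.

By Eq.~(\ref{Psi}), $\Psi$ is, up to an affine map, the identity plus the Stieltjes transform of a positive measure. Biane's theorem \cite{Biane} therefore applies. It states that
\begin{equation}
v(x)=\inf\left\{v\ge0:\av{\frac{w^3}{(x-w)^2+v^2}}\le\av w\right\}
\label{v}
\end{equation}
is continuous, and that $\Psi$ maps the region above its graph conformally onto the upper half-plane and extends to a homeomorphism of the closures. By analytic continuation from infinity, $u$ is the inverse of this map, evaluated at $\zeta^2$. Near $\mu_c$ and above it, $Z$ thus has the continuous density
\begin{equation}
\rho_Z(\zeta)=\frac{2\zeta x\,v(x)}{\pi|u|^4},\qquad u=x+iv(x),
\label{rhoZ}
\end{equation}
where $\zeta=\sqrt{\Psi(u)}$ increases with $x$.

For $x\ge u_*$ we have $\Psi'(x)\ge0$, so $v(x)=0$. If $u_*>w_+$, then $v>0$ on $(w_+,u_*)$. If $u_*=w_+$, the integral of $\av{w^3/(x-w)^2}$ over any interval $(w_+-\delta,w_+)$ diverges, so $v$ is positive at points arbitrarily close to $u_*$. In both cases the spectrum of $Z$ ends at $\mu_c$, and $F(a)=\int_{\mu_c-a}^{\mu_c}\rho_Z$ for small $a$.

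\subsection{The criterion for the exponent 3/2}

Let $\zeta=\mu_c+\eta$ and $u=u_*+y$, with $\eta\downarrow0$. Equations~(\ref{Psi}) and (\ref{uZ}) give
\begin{equation}
\Delta\,y+y^2\av{\frac{w^3}{(u_*-w)^2(u_*+y-w)}}=2\mu_c\eta+\eta^2 .
\label{inc}
\end{equation}
Computing $G_Z(\mu_c)-G_Z(\zeta)$ in two ways, we also have
\begin{equation}
\int\frac{\eta\,dF(a)}{a(a+\eta)}=\frac{2\mu_c}{u_*^3}\,y\,[1+o(1)]+O(\eta).
\label{taub}
\end{equation}
If Eq.~(\ref{crit}) fails, then $y=o(\sqrt\eta)$ by Eq.~(\ref{inc}). The left side of Eq.~(\ref{taub}) is at least $F(\eta)/(2\eta)$, so $F(\eta)=o(\eta^{3/2})$.

Suppose next that $y\sim L(\eta)\eta^\beta$, with $0<\beta<1$ and $L$ slowly varying. Karamata's Tauberian theorem for Stieltjes transforms \cite{BGT} states that, for a positive measure $dU$, the relation $\int dU(a)/(a+\eta)\sim L(\eta)\eta^{\beta-1}$ implies $U(a)\sim L(a)a^\beta\sin(\pi\beta)/(\pi\beta)$. Taking $dU=dF/a$ and integrating by parts,
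\begin{equation}
F(a)\sim\frac{2\mu_c}{u_*^3}\,\frac{\sin\pi\beta}{\pi(1+\beta)}\,L(a)\,a^{1+\beta}.
\end{equation}
Under Eq.~(\ref{crit}), $y\sim(2\mu_c\eta/\Xi)^{1/2}$, which gives Eq.~(\ref{tail}). If $\Psi'(w_+)=0$, the left side of Eq.~(\ref{inc}) is asymptotically proportional to $y^b$ for $1<b<2$, and to $y^2\ln(1/y)$ for $b=2$. This gives Eq.~(\ref{border}).

\subsection{The condensed edge}

Let $\Delta>0$ and $x=w_+-\delta$, with $\delta\downarrow0$. The density of $w$ is bounded below near $x$, so $v=v(x)>0$ and $\av{w^3/|u-w|^2}=\av w$. By continuity, $v\to0$.

Fix $\epsilon\in(0,1)$, and split this average into a near part, $|w-x|\le\epsilon\delta$, and a far part. In the far part, $w_+-w\le(1+1/\epsilon)|u-w|$. By dominated convergence, it tends to $\av{w^3/(w_+-w)^2}=\av w-\Delta$. The near part therefore tends to $\Delta$. It also equals
\begin{equation}
[1+O(\epsilon)+o(1)]\,C_bw_+^3\delta^b\,\frac2v\arctan\frac{\epsilon\delta}{v}.
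\end{equation}
Hence $v=O(\delta^b)=o(\delta)$, and the arctangent tends to $\pi/2$. As $\epsilon$ is arbitrary, $v\sim\pi C_bw_+^3\delta^b/\Delta$.

To relate $\delta$ to $a=\mu_c-\zeta$, write
\begin{equation}
\frac{\mu_c^2-\zeta^2}{w_+-u}=\av w-\av{\frac{w^3}{(w_+-w)(u-w)}} .
\end{equation}
The far part of the last average again tends to $\av w-\Delta$. By the Cauchy-Schwarz inequality, the squared modulus of its near part is at most $\av w$ times the near part of $\av{w^3/(w_+-w)^2}$, which tends to zero. Thus $2\mu_ca\sim\Delta\,\delta$. Equation~(\ref{rhoZ}) becomes $\rho_Z\sim2\mu_cC_b\delta^b/\Delta$, and integration gives $F(a)\sim C_b(2\mu_ca/\Delta)^{b+1}/(b+1)$. This yields Eq.~(\ref{cond}).

\section{Equipartition of the slow modes}
\label{app:slow}

\subsection{A variational bound}

We first show that, for continuous functions $V$ and $r>0$ on $\mathcal T$, almost surely
\begin{equation}
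\limsup_{N\to\infty}\lambda_{\max}(\bm Z+V)\le\max_{\mathcal T}\left[V+r+w\av{w/r}\right].
\label{lehner}
\end{equation}
The right side is Lehner's functional \cite{Lehner}, and the proof follows the Gaussian comparison method \cite{DS}.

Condition on the temperatures. Give $\bm K$ an independent Gaussian diagonal of variance $2/N$, which changes it by $o(1)$ in norm. For a unit vector $\bm\phi$, set $\bm y=w^{1/2}\bm\phi$. We compare the Gaussian process $\bm\phi^T\bm Z\bm\phi$ with $2|\bm y|\,\bm\xi\cdot\bm y/\sqrt N$, where $\bm\xi$ is a standard Gaussian vector. The variance of an increment of the second process exceeds that of the first by
\begin{equation}
\frac2N\left[(|\bm y|^2-|\bm y'|^2)^2+2(|\bm y||\bm y'|-\bm y\cdot\bm y')^2\right]\ge0 .
\end{equation}
By the Sudakov-Fernique inequality, the second process has the larger expected maximum, also after adding the common mean $\bm\phi^TV\bm\phi$.

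With $q_N=N^{-1}\sum_i\xi_i^2w_i/r_i$, the Cauchy-Schwarz inequality gives
\begin{equation}
\frac{2|\bm y|\,\bm\xi\cdot\bm y}{\sqrt N}\le2|\bm y|\sqrt{q_N\,\bm\phi^Tr\bm\phi}\le\bm\phi^T(q_Nw+r)\bm\phi .
\end{equation}
Since $q_N\to\av{w/r}$ in mean, Eq.~(\ref{lehner}) holds in expectation. The top eigenvalue is an $O(N^{-1/2})$-Lipschitz function of standard Gaussian variables, so concentration and the Borel-Cantelli lemma make the bound almost sure.

Put $q_*=\mu_c/u_*$ and $r_*=\mu_c-q_*w=q_*(u_*-w)\ge0$. Equations~(\ref{Psi}), (\ref{star}) and (\ref{dPsi}) give
\begin{align}
\av{w/r_*}&=q_*,\qquad \omega\equiv1-\av{w^2/r_*^2}=\frac{u_*\Delta}{\mu_c^2},\nonumber\\
X_*&=\frac{u_*}2\left[\av{wX/r_*^2}+\omega\,\frac{X(T_+)}{w_+}\right].
\label{ids}
\end{align}
In particular, $\av{r_*^{-2}}<\infty$. Take $V=0$ and $r=r_*+\epsilon$ in Eq.~(\ref{lehner}), and let $\epsilon\downarrow0$. This gives $\limsup\lambda_{\max}(\bm Z)\le\mu_c$. Appendix~\ref{app:rates} supplies the lower bound, so $\lambda_{\max}(\bm Z)\to\mu_c$.

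\subsection{Averages in the slow subspace}

Let $X$ be continuous with $X_*=0$. Choose a constant $c$ such that $cw-X>0$ wherever $r_*=0$. For small $t>0$, take
\begin{equation}
V=tX,\qquad r=r_*+t(cw-X).
\end{equation}
Then $r>0$ and $r\ge r_*/2$ on $\mathcal T$. By dominated convergence, $\av{w/r}=q_*-t\av{w(cw-X)/r_*^2}+o(t)$. The function maximized in Eq.~(\ref{lehner}) is thus, uniformly on $\mathcal T$,
\begin{equation}
\mu_c+tw\left[c\,\omega+\av{wX/r_*^2}\right]+o(t).
\end{equation}
If $\Delta=0$, the bracket vanishes by Eq.~(\ref{ids}). If $\Delta>0$, it equals $\omega[c-X(T_+)/w_+]$. This can be made arbitrarily small, because $r_*$ vanishes only at $T_+$.

For any $\delta>0$ we can therefore fix $t>0$ such that $\lambda_{\max}(\bm Z+tX)\le\mu_c+\delta t/2$ for all large $N$. Let $\bm P$ be the spectral projector of $\bm H$ onto the rates $a_k\le\epsilon$, where $0<\epsilon\le\delta t/4$. For large $N$, stability implies $\mu>\lambda_{\max}(\bm Z)\ge\mu_c-\epsilon$. A unit vector in the range of $\bm P$ then has $\bm\phi^T\bm Z\bm\phi\ge\mu_c-2\epsilon$, so
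\begin{equation}
t\,\bm\phi^TX\bm\phi\le\delta t/2+2\epsilon\le\delta t .
\end{equation}
Apply this to $X=\pm(\theta-\theta_*)$ and $X=\pm(m-m_*)$, with a common $\epsilon$. Simultaneously for all stable $\mu$, we obtain
\begin{equation}
\|\bm P(\theta-\theta_*)\bm P\|\le\delta,\qquad\|\bm P(m-m_*)\bm P\|\le\delta .
\label{eth}
\end{equation}

\subsection{Comparison of eigenvalues}

Define $\mathcal B:L^2((0,\infty);\mathbb R^N)\to\mathbb R^N$ by
\begin{equation}
\mathcal B\bm\xi=\sqrt2\int_0^\infty e^{-\bm Ht}\theta^{1/2}\bm\xi(t)\,dt .
\end{equation}
By Eq.~(\ref{SH}), $\sqrt{\lambda_k}$ is the $k$th singular value of $m^{1/2}\mathcal B$. Since $\bm P$ commutes with $\bm H$, Eq.~(\ref{eth}) places $\bm P\mathcal{BB}^*\bm P$ between the matrices $(\theta_*\pm\delta)\bm P\bm H^{-1}$. It also places $\mathcal B^*\bm Pm\bm P\mathcal B$ between the operators $(m_*\pm\delta)\mathcal B^*\bm P\mathcal B$. For $a_k\le\epsilon$ and small $\delta$, the square of the $k$th singular value of $m^{1/2}\bm P\mathcal B$ thus lies between $(\theta_*\pm\delta)(m_*\pm\delta)/a_k$.

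The remainder satisfies $\|m^{1/2}(1-\bm P)\mathcal B\|^2\le m_{\max}\theta_{\max}/\epsilon$. Weyl's inequality for singular values now gives
\begin{equation}
\left|\sqrt{a_k\lambda_k}-\sqrt{T_{\rm eff}}\right|\le C\left(\delta+\sqrt{a_k/\epsilon}\right),
\end{equation}
where $C$ depends only on the bounds of $m$ and $\theta$. Taking $a_0=\delta^2\epsilon$ and rescaling $\delta$ proves Eq.~(\ref{equi}).

\section{Derivation of the self-consistent equations}
\label{app:sc}

Let $\mu>\mu_c$. Since $\lambda_{\max}(\bm Z)\to\mu_c$, we have $\|e^{-\bm At}\|\le Ce^{-(\mu-\mu_c)t/2}$ for large $N$. The same bound holds for $A$. By truncating the integral and the exponential series in Eq.~(\ref{S}), we approximate $\bm S$ and $S$ in norm by one polynomial, uniformly in large $N$. By (F1), all moments of $\bm S$ converge to those of the bounded element $S$. This proves the existence of $\rho_S$.

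\subsection{General gains}

Put $\mathsf L=1+\mathsf R\otimes hsf$ and $\mathsf E=\chi\otimes1$, and note that $A^*=\mu+hsf$. Taking Laplace transforms shows that $\mathsf L^{-1}$ is the identity minus the convolution with $hsf\,e^{-A^*t}$, which is bounded. It also shows that $\mathsf L^{-1}\mathsf E$ maps a vector $\phi$ to the path $e^{-A^*t}\phi$. Therefore
\begin{equation}
S=\mathsf E^*\Omega\,\mathsf E,\qquad\Omega=(\mathsf L^*)^{-1}\,2T\,\mathsf L^{-1}.
\end{equation}
Now consider
\begin{equation}
\mathsf M=\begin{pmatrix}\mathsf{EE}^*/z&\mathsf L\\ \mathsf L^*&2T\end{pmatrix}=\mathsf B+\mathsf F(\mathsf N\otimes s)\mathsf F .
\end{equation}
The Schur complement of its lower block is $\mathsf{EE}^*/z-\Omega^{-1}$. For $\im z<0$, the Woodbury identity shows that $\mathsf M$ has a bounded inverse, with
\begin{equation}
(\mathsf M^{-1})_{11}=-\Omega-\Omega\,\mathsf E(z-S)^{-1}\mathsf E^*\Omega .
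\end{equation}
It follows that
\begin{equation}
\mathsf E^*(\mathsf M^{-1})_{11}\mathsf E=z-z^2(z-S)^{-1}.
\label{schur}
\end{equation}
Since $\im\mathsf B_T\ge0$, (F2) applies to $\mathsf M+i\eta$. It gives Eq.~(\ref{dyson}) and its uniqueness. As $\eta\downarrow0$, $(\mathsf M+i\eta)^{-1}\to\mathsf M^{-1}$ in norm. Applying $\tau$ to Eq.~(\ref{schur}) gives Eq.~(\ref{GS}).

\subsection{Symmetric couplings}

For $f=h=1$, $T$ is free from the algebra of functions of $A=\mu+s$. Its free cumulants with values in that algebra are then \cite{NSS}
\begin{equation}
\kappa_n^A(Tb_1,\dots,Tb_{n-1},T)=\kappa_n\,\tau(b_1)\cdots\tau(b_{n-1}).
\end{equation}
Let $G(A)$ be the conditional expectation of $(z-S)^{-1}$ onto the same algebra. For large $|z|$, it obeys \cite{MS}
\begin{equation}
G^{-1}=z-\sum_{n\ge1}\kappa_n^A(SG,\dots,SG,S).
\end{equation}
Insert $S=2\int e^{-At}Te^{-At}dt$ in each argument. Functions of $A$ can be moved between neighboring arguments and pulled out at the two ends. At $A=x$, the $n$th term is therefore
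\begin{equation}
2^n\kappa_n\int d^nt\;e^{-x(t_1+t_n)}\prod_{j=1}^{n-1}\tau\!\left[Ge^{-A(t_j+t_{j+1})}\right].
\end{equation}
This equals $\kappa_ne_x^T\Gamma^{n-1}e_x$, and summing over $n$ gives Eq.~(\ref{hankel}).

\section{Expansions of the critical density}
\label{app:exp}

\subsection{Reversible couplings}

For $\theta=1$ and $\mu=\mu_c$, the limiting precision matrix is $J=T^{-1/2}HT^{-1/2}\ge0$. For $y>0$, put $q=\tau[w(H+yT)^{-1}]$. The scalar case of (F2), continued to real $y$, gives
\begin{align}
\tau[(J+y)^{-1}]&=\av{\frac T{\mu_c+yT-wq}},\nonumber\\
\Phi(q,y)&\equiv\av{\frac w{\mu_c+yT-wq}}-q=0 .
\end{align}
These are the equations of Ref.~\cite{FMB}. Bounding $T$ by its extreme values in the definition of $q$ shows that $q\to q_*$ as $y\downarrow0$.

At a regular edge $r_*>0$, so $\Phi$ is analytic near $(q_*,0)$. At that point $\partial_q\Phi=-\omega=0$, $\partial_q^2\Phi>0$ and $\partial_y\Phi<0$. Hence $y$ is an analytic function of $q$ with a nondegenerate minimum. It follows that $q$ and $\tau[(J+y)^{-1}]$ are convergent real power series in $\sqrt y$. On continuing to $y=-x<0$, only the odd powers contribute to the imaginary part. The density of $J$ is thus $\sqrt x$ times an analytic function, and the substitution $x=1/\lambda$ gives Eq.~(\ref{half}).

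\subsection{Symmetric couplings: reaching the real axis}

Let $\mathcal C$ be the polygonal path $0\to2-2i\to4$, shifted by $\mu-2\in[0,1]$. We continue the density of $\nu$ analytically to $\mathcal C$ and consider Eq.~(\ref{hankel}) with the integral taken along this path. Below, $c$ and $C$ denote positive constants independent of $\mu$ and $z$. On $\mathcal C$ we have $-\pi/4\le\arg x\le0$, so
\begin{equation}
\|e_x\|^2\le\frac{\sqrt2}{|x|},\qquad\int_{\mathcal C}\frac{|\nu(dx)|}{|x|}\le C,
\label{b1}
\end{equation}
and $|x+y|\ge c(|x|+|y|)$. For large $|z|$, we also have
\begin{equation}
|xz-\bar T|\ge c\,(1+|xz|)
\label{b2}
\end{equation}
in two regions: (i) $2\le\mu\le3$ and $-\pi\le\arg z\le-\pi/2$; (ii) $\mu=2$ and $-\pi\le\arg z\le0$. Indeed, either $xz$ makes an angle of at least $\pi/4$ with the positive axis, or $|x|\ge2$ and $|xz|$ is large.

Write $1/G=z-\bar T/x-\Sigma(x)$, with $\Sigma(x)=e_x^T[\mathcal R(\Gamma)-\bar T]e_x$. If $\Gamma$ lies in a sufficiently small fixed ball, then $|x\Sigma|\le c/2$, and
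\begin{equation}
|G(x)|\le\frac{C|x|}{1+|xz|}\le\frac C{|z|}.
\label{b3}
\end{equation}
A change $\delta\Gamma$ changes $\Sigma$ by at most $C\|\delta\Gamma\|/|x|$, and hence changes $G$ by at most $C\|\delta\Gamma\|/|z|$. By Eq.~(\ref{b1}), the map $\Gamma\mapsto\int_{\mathcal C}\nu\,G\,e_xe_x^T$ has norm and Lipschitz constant $O(1/|z|)$. It is a contraction of the ball for $|z|\ge z_0$, with $z_0$ independent of $\mu$. Its fixed point is continuous in $(\mu,z)$ in each region, and analytic in $z$ in the interior.

For $\mu>2$ and sufficiently large $|z|$, any solution of Eq.~(\ref{hankel}) in this ball has $G(x)$ analytic between the real segment and $\mathcal C$. By Cauchy's theorem it coincides with the fixed point, which proves its uniqueness. Analytic continuation in $z$ then gives $G_S=\int_{\mathcal C}\nu\,G$ throughout region (i) for $\mu>2$. We let $\mu\downarrow2$ and continue analytically to region (ii). The critical $G_S$ thus extends continuously to real $\lambda>z_0$, where the spectrum has the density $\pi^{-1}\im G_S(\lambda)$.

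\subsection{Symmetric couplings: the expansion}

Set $\mu=2$ and $G_0(x)=x/(xz-\bar T)$, which also obeys Eq.~(\ref{b3}). Define
\begin{equation}
\Gamma_0=\int_{\mathcal C}\nu\,G_0\,e_xe_x^T,\qquad\Gamma_1=\int_{\mathcal C}\nu\,G_0^2\,e_xe_x^T=-\partial_z\Gamma_0 .
\end{equation}
From $|\nu(dy)|\le C|y|^{1/2}|dy|$ and Eq.~(\ref{b3}),
\begin{align}
|e_x^T\Gamma e_x|&\le\frac C{|z|}\int\frac{|\nu(dy)|}{(|x|+|y|)^2}\le\frac C{|z||x|^{1/2}},\nonumber\\
\|\Gamma e_x\|&\le\frac C{|z|}\int\frac{|dy|}{|x|+|y|}\le\frac C{|z||x|^{1/4}} .
\end{align}
For $n\ge2$ we have $e_x^T\Gamma^ne_x=(\Gamma e_x)^T\Gamma^{n-2}(\Gamma e_x)$. Summing the series for $\mathcal R$ gives $|\Sigma(x)|\le C|z|^{-1}|x|^{-1/2}$. The identity $G-G_0=G_0G\Sigma$ then implies
\begin{equation}
\|\Gamma-\Gamma_0\|\le\frac C{|z|}\int\frac{|x||dx|}{(1+|xz|)^2}\le\frac{C\ln|z|}{|z|^3}.
\end{equation}

Now integrate $G=G_0+G_0^2\Sigma+G_0^2G\Sigma^2$ against $\nu$. The last term contributes $O(|z|^{-5})$. The middle term contributes $\Tr\{\Gamma_1[\mathcal R(\Gamma)-\bar T]\}$, and $\Gamma_1$ has trace norm $O(|z|^{-2})$. Hence
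\begin{align}
G_S={}&\int_{\mathcal C}\nu\,G_0+\sigma^2\Tr(\Gamma_1\Gamma_0)+\kappa_3\Tr(\Gamma_1\Gamma_0^2)\nonumber\\
&+O(|z|^{-5}\ln|z|).
\label{three}
\end{align}

The first term of Eq.~(\ref{three}) is the Stieltjes transform of $\bar T/A$. Its density is $\bar T\lambda^{-2}\nu(\bar T/\lambda)$, where $\nu(x)=\sqrt{x(4-x)}/(2\pi)$. This gives the first two terms of Eq.~(\ref{four}), with error $O(\lambda^{-9/2})$.

For the third term, Eq.~(\ref{b2}) gives $|zG_0-1|\le C/(1+|xz|)$. Both $z\Gamma_0$ and $z^2\Gamma_1$ therefore differ from the real operator $\int_0^4\nu\,e_xe_x^T$ by $O(|z|^{-1/2})$ in trace norm. At $z=\lambda$, the imaginary part of this term is $O(\lambda^{-9/2})$.

The second term equals $-\frac12\sigma^2\partial_z\Tr\Gamma_0^2$. For $\im z<0$, the pole $x_0=\bar T/z$ of $G_0$ lies in the upper half-plane, so the path can be moved back to $[0,4]$:
\begin{align}
\Tr\Gamma_0^2&=\frac4{z^2}\iint\frac{xy\,\nu(dx)\nu(dy)}{(x+y)^2(x-x_0)(y-x_0)}\nonumber\\
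&=\frac4{z^2}\int\frac{\psi(x)\,\nu(dx)}{x-x_0}.
\end{align}
The second line follows from partial fractions in $x_0$ and the symmetry between $x$ and $y$, with
\begin{equation}
\psi(x)=\mathrm{P.V.}\!\int\frac{2xy\,\nu(dy)}{(x+y)^2(y-x)} .
\end{equation}
The kernel here equals $\frac12(y-x)^{-1}-\frac12(y+x)^{-1}+x(y+x)^{-2}$. The semicircle law satisfies
\begin{align}
\mathrm{P.V.}\!\int\frac{\nu(dy)}{y-x}&=\frac{2-x}2,\nonumber\\
\int\frac{\nu(dy)}{y+x}&=\frac{2+x-\sqrt{x^2+4x}}2 .
\end{align}
These two integrals and the derivative of the second give
\begin{equation}
\psi(x)=\frac{x(3x+8)}{4\sqrt{x^2+4x}}-x .
\end{equation}
Thus $\pi\nu(x)\psi(x)=x+O(x^{3/2})$ is a convergent series in $\sqrt x$. At $z=\lambda-i0$,
\begin{equation}
\im\Tr\Gamma_0^2=\frac{4\pi}{\lambda^2}\,(\nu\psi)\!\left(\frac{\bar T}\lambda\right)=\frac{4\bar T}{\lambda^3}+O(\lambda^{-7/2}).
\end{equation}
The integral along $\mathcal C$ is analytic across the real axis at large $\lambda$, so this series may be differentiated term by term. We obtain $\im\Tr(\Gamma_1\Gamma_0)=6\bar T\lambda^{-4}+O(\lambda^{-9/2})$, which completes the proof of Eq.~(\ref{four}).

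\end{document}
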